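# A short proof of Mu's wall-crossing theorem for sheaves on cubic space curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mu determined the walls and moduli spaces for Euler stability on $\mathbb P^3$, for Hilbert polynomial $3t+1$ and $0<t\le1$. We give a short proof of the whole theorem. One canonical subobject determines both walls. Projection from a point shows that the last moduli scheme has local equations $\lambda\gamma_1=\lambda\gamma_2=0$, and these give its components, their gluing and the blow-up. We assume no description of the Hilbert scheme or the Simpson scheme of space cubics.

## 1. Introduction

We work over $\mathbb C$. Put $\mathcal O=\mathcal O_{\mathbb P^3}$ and $V=H^0(\mathcal O(1))$. Let $\mathcal A\subset D^b(\mathbb P^3)$ be the heart consisting of the complexes

$$E=[E_3\otimes\mathcal O(-4)\to E_2\otimes\mathcal O(-3)\to E_1\otimes\mathcal O(-2)\to E_0\otimes\mathcal O(-1)]$$

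in degrees $-3,\dots,0$. Write $\dim E=(e_3,e_2,e_1,e_0)$, and use lower-case letters in the same way for other objects. For $0<t\le1$, *Euler stability* on $\mathcal A$ has central charge $\chi_t'+i\chi_t$, where $\chi_t$ is the Hilbert polynomial.

The class $v=(0,0,3,-5)$ has Hilbert polynomial $3t+1$ and dimension vector $(1,6,9,4)$. Let $\mathcal M(t)$ be its moduli scheme. Let $t_1\approx0.35$ be the positive root of $6t^3+21t^2+12t-7$, and let $t_2=(\sqrt{10}-1)/3\approx0.72$.

**Theorem** (Mu [Mu, Theorem 1.2]). *The class $v$ has exactly two walls in $(0,1]$. They are given by*

$$t=t_1:\quad 0\to\mathcal O\to E\to Q[1]\to0,$$

$$t=t_2:\quad 0\to\mathcal O_\Lambda\to E\to\mathcal F_1\to0.$$

*Here $Q$ is the ideal sheaf $I_C$ of a cubic curve, or a sheaf $\mathcal F$ with torsion. The complex $\mathcal F_1$ fits into a sequence $0\to\mathcal F_1\to\mathbb C_P\to\mathcal O_\Lambda(-3)[2]\to0$, where $P$ is a point of the plane $\Lambda$. The moduli spaces in the chambers are as follows.*

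1. *For $t<t_1$, $\mathcal M(t)$ is empty.*
2. *For $t_1<t<t_2$, $\mathcal M(t)$ has two irreducible components. One is the smooth $12$-dimensional Kronecker moduli space $K=K_{(2,3)}$. The other, $M_{\mathcal F}$, is a $\mathbb P^3$-bundle over a closed smooth $5$-dimensional flag variety $H\subset K$.*
3. *For $t_2<t\le1$, the objects of $M_{\mathcal F}$ are unstable, and $\mathcal M(t)$ is the Gieseker moduli scheme of class $v$. It is reduced and has two components: $\mathbf B=\mathrm{Bl}_HK$, and the relative Simpson scheme $\mathbf P\to\mathbb P^{3\vee}$ with fibre $\mathcal M^{3t+1}_{\mathbb P^2}$. They meet transversally along the exceptional divisor of $\mathbf B$.*

### Previous results

The only proof of this theorem that I know is in [Mu, §§6–7 and Appendix]. It finds the walls using a table of twenty quotients of $\mathcal O$, six further cases and nine matrix normal forms. It obtains the gluing from five diagrams of Ext groups and an elementary modification, following Xia's treatment of ideal sheaves [X].

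That proof also uses Freiermuth and Trautmann's description of the Gieseker scheme as the transversal union $\mathbf B\cup\mathbf P$ [FT]. Their description rests on a non-reductive quotient and on results about the Hilbert scheme of twisted cubics [PS, EPS]. More recently, Bernal and Martinez [BM] studied walls for cubics in another slice of stability conditions, using [FT] and a computer enumeration.

### What is new

The contribution is the proof, which has two main steps.

* Mu observed that there is a canonical map $\mathcal O\to E$. We apply semistability to its image and cokernel. This classifies the semistable objects for all $t$ at once, without listing candidate walls.
* After projection from a point, the equations of the last moduli scheme follow from the Cayley–Hamilton identity for a $2\times2$ matrix. This replaces the Ext diagrams and the elementary modification. It also reproves the description $\mathbf B\cup\mathbf P$ of [FT].

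Projection from a point is the usual spectral construction, used for plane sheaves in [Y]. The relation between singular plane cubics and twisted cubics is classical [PS, EPS], and is treated by projection in [HSS]. The dichotomy in Lemma 2 is also classical [EPS].

### Standard tools

Besides Serre duality, the Hilbert–Burch theorem, Zariski's main theorem and the existence of Gieseker moduli schemes [HL], we use the following.

**Beilinson [Be].** Morphisms in $\mathcal A$ are chain maps, and exactness is termwise. A sheaf $F$ with $H^j(F\otimes\Omega^i(i+1))=0$ for all $i$ and all $j>0$ lies in $\mathcal A$, with $F_i=H^0(F\otimes\Omega^i(i+1))$. This also holds in flat families.

**King [Ki].** For an indivisible dimension vector with no strictly semistable representations, a finite-dimensional algebra has a fine projective moduli scheme of stable representations. As in [Mu], this defines $\mathcal M(t)$ in the chambers. It also gives $K$, which is a free quotient of the stable $2\times3$ matrices over $V$ by $(GL_2\times GL_3)/\mathbb C^*$. So $K$ is smooth and irreducible of dimension $12$.

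**Le Potier [LP].** The fine moduli space $\mathcal M^{3t+1}_{\mathbb P^2}$ is the universal cubic $X=\{(P,C):P\in C\}$, a $\mathbb P^8$-bundle over $\mathbb P^2$. Let $u=(y,z)^T$ be linear equations of $P$. Write the equation of $C$ as $\det(u,g)$, where $g$ is a column of two quadrics. The corresponding sheaf has a resolution

$$0\to\mathcal O_{\mathbb P^2}(-2)^2\to\mathcal O_{\mathbb P^2}\oplus\mathcal O_{\mathbb P^2}(-1)\to\bar F\to0,$$

with generators $s,e$ of degrees $0,1$ and relations $ue=gs$.

## 2. Weights

Define the *weight* of an object by $\theta=6\big((3t+1)\chi_t'-3\chi_t\big)$. It is positive exactly when the object has smaller phase than $v$. Thus an object of weight $0$ is stable exactly when its proper nonzero subobjects have positive weight. Equivalently, its proper nonzero quotients have negative weight. Semistability is given by the weak inequalities.

The simple objects $S_i=\mathcal O(-i-1)[i]$ have weights

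$$\begin{aligned}
\theta_3&=-6t^3+15t^2+12t-29,&\qquad\theta_2&=6t^3-6t^2-6t+2,\\
\theta_1&=-6t^3-3t^2+1,&\theta_0&=6t^3+12t^2+6t+2.
\end{aligned}$$

The increasing functions

$$\theta(\mathcal O)=6t^3+21t^2+12t-7,\qquad\theta(\mathcal O_\Lambda)=9t^2+6t-9$$

vanish at $t_1$ and $t_2$ respectively, and $\frac13<t_1<\frac12<t_2$. We have $\theta_2\le2-6t$ and $\theta_1+\theta_2=3(1-3t)(1+t)$. Hence

$$\theta_2<0\ \text{ and }\ \theta_1+\theta_2<0\quad\text{for }t\ge t_1,\qquad\theta_1<0\quad\text{for }t\ge t_2.\tag{1}$$

Since $\theta_2+2\theta_1+\theta_0=6$, it follows that

$$\theta(0,a_2,a_1,1)\ge6\qquad\text{if }t\ge t_2,\ a_2\le1,\ a_1\le2.\tag{2}$$

Taking hypercohomology gives $\operatorname{Hom}(\mathcal O,E)=E_3$ for all $E\in\mathcal A$. The sheaf $\mathcal O$ itself lies in $\mathcal A$, as the Koszul complex with $i$-th space $\bigwedge^{i+1}V$. Its dimension vector is $(1,4,6,4)$.

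**Lemma 1.** *Let $N$ be a nonzero quotient of $\mathcal O$ in $\mathcal A$. If $n_0\ge3$, then $N$ is $\mathcal O$ or $\mathcal O_\Lambda$ for a plane $\Lambda$. Otherwise $\theta(N)<0$ for all $t\in(0,1]$.*

*Proof.* We have $n_3=1$, since $\operatorname{Hom}(\mathcal O,N)\ne0$. Let $J$ be the kernel of $\mathcal O\to N$. An alternating tensor that lies in $J_0$ in one slot does so in every slot, so $J_i\subset\bigwedge^{i+1}J_0$. If $j_0\le1$, then $J$ is $0$ or $\mathcal O(-1)$, which proves the first claim.

For $j_0=2,3,4$, the vector $\dim N$ is at least $(1,4,5,2)$, $(1,3,3,1)$, $(1,0,0,0)$ respectively, with the same first and last entries. These three vectors have weights $-12$, $-18$, $\theta_3$. Also $n_2\le4$, $n_1\le6$, $\theta_2\le2(1-t)$ and $\theta_1\le1-t^2$. So in the three cases $\theta(N)$ is at most

$$-12+1,\qquad-18+2+3,\qquad\theta_3+8(1-t)+6(1-t^2)=-6t^3+9t^2+4t-15.$$

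All three are negative. ∎

## 3. Three types of objects

An object of dimension $(0,2,3,0)$ is a $2\times3$ matrix $M$ of linear forms, viewed as a map $\mathcal O(-3)^2\to\mathcal O(-2)^3$ on row vectors. It is *Kronecker stable* if all its nonzero subobjects have $a_1>a_2$. Equivalently, row and column operations cannot produce a zero column or a row with two zeros.

We will use the following observation twice.

$(*)$ A matrix of linear forms of generic rank at most one is a column times a row, and one of the two factors is constant. So if it has at least two rows and two columns, it is equivalent to a matrix with a zero row or a zero column.

**Lemma 2.** *Let $M$ be Kronecker stable. Then $M$ is injective, so the object is $Q[1]$ with $Q=\operatorname{coker}M$. The polynomial solutions of $Mq=0$ are the multiples of one column $p$, whose entries are linearly independent forms. There are two cases.*

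*(a) $\deg p=2$, and $Q=I_C$ for a nonplanar Cohen–Macaulay cubic curve $C$.*

*(b) $\deg p=1$, and after row and column operations*

$$M=\begin{pmatrix}x&0&y\\0&x&z\end{pmatrix},\qquad p=(y,z,-x)^T.$$

*Proof.* By $(*)$, $M$ has generic rank two. Let $p$ be its column of signed maximal minors divided by their greatest common divisor. This column generates the solutions. It has positive degree, since the columns of $M$ are independent over $\mathbb C$.

If its entries were dependent, we could arrange $p=(p_1,p_2,0)^T$. The coprime forms $p_1,p_2$ have at most one linear syzygy up to scalars. Some nonzero combination of the rows of $M$ would then be $(0,0,*)$, contrary to stability.

If $\deg p=2$, Hilbert–Burch gives (a). If $\deg p=1$, the entries of $p$ span a three-dimensional space $U\subset V$, whose linear syzygies form $\bigwedge^2U$. The rows of $M$ span a two-dimensional subspace of $\bigwedge^2U$. Every such subspace is $x\wedge U$ for some $x\in U$, which gives (b). ∎

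In case (b), write $\mathcal F=Q$, $\Lambda=\{x=0\}$ and $P=\{x=y=z=0\}$. The class of $M$ and the flag $P\in\Lambda$ determine each other. These classes therefore form a $GL(V)$-orbit $H\subset K$ isomorphic to the five-dimensional flag variety. In particular, $H$ is smooth and closed.

The object $\mathbb C_P\in\mathcal A$ is the Koszul complex with $i$-th space $\bigwedge^iU$. Define $\mathcal F_1$ to be its subobject with spaces $(0,x\wedge U,U,\mathbb C)$. The quotient is $\mathcal O(-4)\xrightarrow{x}\mathcal O(-3)$ in degrees $-3,-2$, so

$$0\to\mathcal F_1\to\mathbb C_P\to\mathcal O_\Lambda(-3)[2]\to0.$$

Thus the cohomology sheaves of $\mathcal F_1$ are $\mathcal H^{-1}=\mathcal O_\Lambda(-3)$ and $\mathcal H^0=\mathbb C_P$. Also $\mathcal F_1$ is the cone of $p:\mathcal F\to\mathcal O(-1)$, so $\mathcal F$ has torsion subsheaf $\mathcal O_\Lambda(-3)$.

A nonsplit extension $0\to\mathcal O\to E\to Q[1]\to0$ is the cone of a nonzero map $Q\to\mathcal O$. That is,

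$$E\cong[\mathcal O(-3)^2\xrightarrow{M}\mathcal O(-2)^3\xrightarrow{q}\mathcal O],\qquad Mq=0,\quad q\ne0.\tag{3}$$

We single out three types of objects of class $v$.

**Type I** consists of the objects (3) in case (a). Here $q$ is a scalar multiple of $p$, and $E=\mathcal O_C$.

**Type II** consists of the objects (3) in case (b). Here $q=\ell p$ with $0\ne\ell\in V$. The factorization $\mathcal F\xrightarrow{p}\mathcal O(-1)\xrightarrow{\ell}\mathcal O$ gives an exact sequence

$$0\to\mathcal F_1\to E\to\mathcal O_{\{\ell=0\}}\to0.\tag{4}$$

**Type III** consists of the nonsplit extensions $0\to\mathcal O_{\Lambda'}\to E\to\mathcal F_1\to0$, where $\Lambda'$ is a plane. By depth, $\operatorname{Ext}^1(\mathbb C_P,\mathcal O_{\Lambda'})=0$. So the connecting map $\mathcal H^{-1}(\mathcal F_1)=\mathcal O_\Lambda(-3)\to\mathcal O_{\Lambda'}$ is nonzero. Hence $\Lambda'=\Lambda$, and this map is the equation of a plane cubic $C$. Therefore $E$ is a sheaf, and there is an exact sequence of sheaves

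$$0\to\mathcal O_C\to E\to\mathbb C_P\to0.\tag{5}$$

No object of these types contains $S_1$ or $S_2$. For sheaves this holds because negative Ext groups vanish. For (3), a nonzero map from $S_1$ is a constant relation among the entries of $q$, and one from $S_2$ is a constant relation among the rows of $M$. By Lemma 2 there are none.

## 4. The walls and the first two chambers

For any $E\in\mathcal A$ of class $v$, we have $\operatorname{Hom}(\mathcal O,E)=\mathbb C$. Let $N$ be the image in $\mathcal A$ of a nonzero map $\mathcal O\to E$, and put $G=E/N$.

**Lemma 3.** *Suppose that $E$ does not contain $S_2$.*

*(a) If $N=\mathcal O$ and $E$ has no nonzero subobject of dimension $(0,k,k,0)$, then $G$ is Kronecker stable.*

*(b) If $N=\mathcal O_\Lambda$, then $\dim G=(0,2,3,1)$. If moreover $G_1\to V$ is injective, then $G\cong\mathcal F_1$ for some flag.*

*Proof.* Since $N$ is a sheaf, $\operatorname{Ext}^1(S_2,N)=0$. A copy of $S_2$ in $G$ would therefore lift to $E$, so $G$ contains none.

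(a) Suppose not, and choose a minimal nonzero $A\subset G$ with $a_1\le a_2$. As $A$ contains no $S_2$, minimality and $(*)$ show that $A$ is a square matrix with nonzero determinant. So $A=T[1]$ for a torsion sheaf $T$. Then $\operatorname{Ext}^1(A,\mathcal O)=\operatorname{Hom}(T,\mathcal O)=0$, so $A$ lifts to $E$. This is a contradiction.

(b) Identify $G_1$ with its image $U\subset V$. Since $G$ contains no $S_2$, the space $G_2$ embeds in the syzygies $\bigwedge^2U$. Its image is $x\wedge U$ for some $x\in U$. ∎

**Proposition 4.** *There are no semistable objects of class $v$ for $t<t_1$. For $t_1<t<t_2$ the semistable objects are those of types I and II. For $t_2<t\le1$ they are those of types I and III. In both ranges they are stable.*

*Moreover, $\mathcal O$ and $Q[1]$ are stable of weight $0$ at $t_1$, and $\mathcal O_\Lambda$ and $\mathcal F_1$ are stable of weight $0$ at $t_2$.*

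*Proof.* **Necessity.** Let $E$ be semistable. Then $\theta(N)\ge0$. By Lemma 1, either $N=\mathcal O$ and $t\ge t_1$, or $N=\mathcal O_\Lambda$ and $t\ge t_2$. By (1), $E$ contains neither $S_2$ nor a nonzero object of dimension $(0,k,k,0)$.

If $N=\mathcal O$, Lemma 3(a) applies. If $N=\mathcal O_\Lambda$, let $U$ be the image of $G_1\to V$. Then $G$ maps naturally to the Koszul complex with spaces $\bigwedge^iU$. If $\dim U\le2$, the image of this map is a quotient of $E$ of positive weight, by (2). Hence $\dim U=3$, and Lemma 3(b) applies.

For $t\ne t_1,t_2$ we have $\theta(G)=-\theta(N)<0$, so the extension does not split. Finally, (4) destabilizes type II when $t>t_2$.

**The factors.** Let $G=Q[1]$ with $t\ge t_1$, or $G=\mathcal F_1$ with $t\ge t_2$. Then $\theta(G)\le0$, with equality only at the left endpoint of the range. We claim that every proper nonzero quotient $G'$ of $G$ has negative weight.

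For $Q[1]$, Kronecker stability gives $2g_1'<3g_2'$. Hence

$$\theta(G')=\tfrac13g_1'\,\theta(G)+\big(g_2'-\tfrac23g_1'\big)\theta_2<0.$$

For $\mathcal F_1$, every nonzero subobject contains the last term $\mathcal O(-1)$. So $g_0'=0$, and (1) gives the claim. Together with Lemma 1, this proves the assertions at $t_1$ and $t_2$.

**Sufficiency.** Let $E$ be of one of the three types, with $t>t_1$ for type I, $t_1<t<t_2$ for type II, and $t>t_2$ for type III. Suppose that $0\ne A\subsetneq E$ has $\theta(A)\le0$. Let $N'$ be the image of $N$ in $E/A$. We get

$$0\to N'\to E/A\to G'\to0,\tag{6}$$

where $G'$ is a quotient of $G$. All nonzero quotients of $G$ have negative weight, so $N'\ne0$ and $\theta(N')\ge0$. By Lemma 1, either $N'=\mathcal O$, or $N'=\mathcal O_\Lambda$ and $t\ge t_2$. In particular, $a_3=0$ and $a_0\le1$.

Since $E$ contains neither $S_1$ nor $S_2$, we must have $a_0=1$. Thus $N'=\mathcal O_\Lambda$ and $t\ge t_2$. So $E$ has type I or III, and is a one-dimensional sheaf.

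The kernel $A\cap N$ of $N\to N'$ lies in degree $0$. Hence $(A_2,A_1)$ embeds in the stable Kronecker module $(G_2,G_1)$. If $a_1\le2$, then $a_2\le1$, and (2) gives the contradiction $\theta(A)\ge6$. If $a_1=3$, then $G'$ is a sum of copies of $S_2$, so (6) splits. This gives a nonzero map from the one-dimensional sheaf $E$ to $\mathcal O_\Lambda$, which is impossible. ∎

This proves the statement about walls and part 1 of the theorem.

**Proof of part 2.** In a family of stable objects, $N_2$ and $N_1$ are subbundles of ranks $4$ and $6$. So in both nonempty chambers, $(G_2,G_1)$ defines a morphism

$$\rho:\mathcal M(t)\to K.$$

Description (3) holds over any base ring. Indeed, an extension is the cone of a chain map from $M$ to the Koszul resolution of $\mathcal O$. Since the Koszul complex is exact in positive polynomial degrees, such chain maps up to homotopy are the columns of quadrics $q$ with $Mq=0$. Thus, for $t_1<t<t_2$, the moduli scheme is

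$$\mathcal M(t)=\{(M,[q]):Mq=0\},$$

inside the bundle of lines in $\mathcal Hom(G_1,\operatorname{Sym}^2V)$ over $K$.

The maximal minors of $M$ give a section of $\rho$. By Lemma 2, the linear equations $Mq=0$ have a solution space of constant dimension $1$ over $K\setminus H$, and of constant dimension $4$ over $H$. So $\rho$ is an isomorphism over $K\setminus H$, and $M_{\mathcal F}=\rho^{-1}(H)$ is a $\mathbb P^3$-bundle over $H$. The section and this bundle are the two irreducible components. ∎

The points of $M_{\mathcal F}$ are the objects of type II. The objects of type I form an open subscheme isomorphic to $K\setminus H$ in both chambers.

## 5. The last chamber is the Gieseker chamber

For a sheaf with Hilbert polynomial $3t+1$, Gieseker semistability and stability both mean that every proper subsheaf has $\chi\le0$. Equivalently, every nonzero quotient sheaf has $\chi\ge1$.

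We need the elementary genus bound: a Cohen–Macaulay curve $C$ of degree $d=1,2,3$ has $\chi(\mathcal O_C)\ge1,1,0$ respectively. To see this, let $Z$ be a general plane section. The Hilbert functions satisfy $h_C(n)-h_C(n-1)\ge h_Z(n)\ge\min(n+1,d)$, and summing over $n$ gives the bound.

**Proposition 5.** *The Gieseker stable sheaves of class $v$ are exactly the objects of types I and III.*

*Proof.* An object $E$ of type I or III is a sheaf with $h^0(E)=e_3=1$, and its section generates a sheaf of multiplicity $3$. A subsheaf with $\chi\ge1$ contains this section. It therefore has finite colength, and then $\chi\ge1$ forces it to equal $E$. So $E$ is Gieseker stable.

Conversely, let $E$ be Gieseker stable. We first show that $H^1(E)=0$. For a pure one-dimensional sheaf $F$, put $F^D=\mathcal Ext^2(F,\omega_{\mathbb P^3})$. Duality gives $F^{DD}=F$, $H^1(F)^*=H^0(F^D)$ and $\chi(F^D)=-\chi(F)$.

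A nonzero section of $E^D$ would generate a subsheaf $\mathcal O_{C'}$, with $C'$ Cohen–Macaulay of degree at most $3$. The dual map $E\to\mathcal O_{C'}^D$ has cokernel of finite length. Its image would be a nonzero quotient of $E$ with $\chi\le-\chi(\mathcal O_{C'})\le0$, which is impossible.

So $H^1(E)=0$. The bundles $\Omega^i(i+1)$ are globally generated and $E$ is one-dimensional, so $H^1(E\otimes\Omega^i(i+1))=0$ as well. Hence $E\in\mathcal A$. Being a sheaf, $E$ has no nonzero subobject with $a_0=0$.

As in [FT, §3], consider the subsheaf $\mathcal O_C$ generated by the section of $E$. Stability and the genus bound give $\deg C=3$. Now $N_0$ is the image of $V\to H^0(E(1))$, and $C$ is not contained in a line, so $n_0\ge3$. By Lemma 1, either $N=\mathcal O$, or $N=\mathcal O_\Lambda$ with $C\subset\Lambda$.

In the second case $\chi(\mathcal O_C)=0$, so $\mathcal H^0(G)=E/\mathcal O_C$ has length one. The three linear forms $G_1\to V$ that present this sheaf are then independent. Thus Lemma 3 applies in both cases.

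The extension does not split, because $E$ is one-dimensional. It does not have type II, because in that type $\mathcal H^0$ has two-dimensional support. ∎

Beilinson's construction works in flat families. Conversely, a family of complexes of bundles that resolves a sheaf on every fibre resolves a flat family of sheaves. So for $t>t_2$, the scheme $\mathcal M:=\mathcal M(t)$ is the Gieseker moduli scheme.

For type III, the equation of $\Lambda$ annihilates $\mathcal O_C$ in (5), and hence annihilates $E$ by purity. So the planar sheaves are exactly those of type III. Each lies in a unique plane, and $\rho$ sends it to its flag $(P,\Lambda)\in H$.

## 6. The two components and the blow-up

### Local equations

Fix a point $o\in\mathbb P^3$ and a linear form $x$ that does not vanish there. Projection from $o$ identifies $\mathbb P^3\setminus\{o\}$ with the total space of $\mathcal O_{\mathbb P^2}(1)$. A sheaf whose support misses $o$ is therefore the same as a sheaf $\bar F$ on $\mathbb P^2$ together with a map $x:\bar F\to\bar F(1)$. This also holds in families, and the sheaf is stable whenever $\bar F$ is.

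Let $W_o\subset\mathcal M$ be the open subscheme where the support misses $o$ and $\bar F$ is stable. It is the scheme over $X$ that parametrizes maps $\bar F\to\bar F(1)$. Every planar sheaf lies in some $W_o$: take $o$ off its plane.

Locally on $X$, choose a basis $y,z,w$ of linear forms and a presentation $ue=gs$ as in §1. Write

$$g=Lu+\gamma w^2,$$

where $L$ is a $2\times2$ matrix of linear forms and $\gamma=(\gamma_1,\gamma_2)^T$ is a pair of functions on $X$. The equation of the cubic is

$$f=\det(u,Lu)+w^2(\gamma_2y-\gamma_1z).$$

So $\gamma=0$ defines the $\mathbb P^6$-subbundle of $X\to\mathbb P^2$ where $C$ is singular at $P$. It is smooth of codimension two.

**Lemma 6.** *Locally over $X$, there is an isomorphism of schemes*

$$W_o\cong\{\lambda\gamma_1=\lambda\gamma_2=0\}\subset X\times\mathbb A^3\times\mathbb A^1_\lambda.$$

*Proof.* Work over any ring $R$ with a map from $\operatorname{Spec}R$ to the chosen open subset of $X$. Line bundles on $\mathbb P^2_R$ have no $H^1$. So the graded module $\Gamma=\bigoplus_nH^0(\bar F(n))$ has generators $s,e$ and relations $ue=gs$ over $R[y,z,w]$.

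A map $x:\bar F\to\bar F(1)$ satisfies $xs=\ell s+\lambda e$ for a unique linear form $\ell(y,z,w)$ and a unique $\lambda\in R$. The coefficients of $\ell$ are the coordinates on $\mathbb A^3$. Put $\xi=x-\ell$. Given $\ell$ and $\lambda$, specifying the map means specifying an element $\xi e\in\Gamma_2$ with

$$u\cdot\xi e=\lambda ge.\tag{7}$$

There is at most one solution. Indeed, $u:\Gamma_2\to\Gamma_3^{\oplus2}$ is a map of vector bundles that is injective on every fibre, by purity.

In $\Gamma/(s)=R[w]e$, equation (7) gives $\lambda\gamma=0$. Conversely, suppose that $\lambda\gamma=0$. Then Cayley–Hamilton gives

$$\lambda ge=\lambda Lue=\lambda L^2us=u\cdot\lambda\big((\operatorname{tr}L)e-(\det L)s\big).$$

So there is a solution, and the map is

$$\xi s=\lambda e,\qquad\xi e=\lambda\big((\operatorname{tr}L)e-(\det L)s\big).\tag{8}$$

This proves the lemma. ∎

Where $\lambda\ne0$, the sections $xs,ys,zs,ws$ are independent, so the sheaf is not planar. Where $\lambda=0$, formula (8) gives $\xi=0$, so the sheaf lies in the plane $x=\ell$. Thus the subscheme $\{\lambda=0\}=X\times\mathbb A^3$ is exactly the part of the relative Simpson scheme $\mathbf P$ over the planes that miss $o$. It follows that the natural proper injective morphism $\mathbf P\to\mathcal M$ is a closed immersion.

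Let $\mathbf B$ be the closure in $\mathcal M$ of the type I locus $K\setminus H$. In the chart it is $\{\gamma=0\}$. Hence $\mathbf B$ is smooth, and $\mathcal M$ is the reduced union of $\mathbf B$ and $\mathbf P$. The two components meet transversally along

$$D=\{\lambda=\gamma_1=\gamma_2=0\}.$$

This is a smooth divisor in $\mathbf B$, and set-theoretically it is the preimage of $H$. Its points over a flag $(P,\Lambda)$ are the cubics in $\Lambda$ that are singular at $P$.

### The blow-up

**Proposition 7.** *The morphism $\rho:\mathbf B\to K$ is the blow-up of $H$, with exceptional divisor $D$.*

*Proof.* Fix a flag in $H$. Choose coordinates with $\Lambda=\{x=0\}$ and $P=\{x=y=z=0\}$, and take $o=\{y=z=w=0\}$. The matrix of this flag is $M_0=(xI\mid u)$. To a first-order deformation $M_0+\varepsilon(T\mid r)$, where $T$ is a $2\times2$ block, assign the cubic form

$$\nu(T\mid r)=\det(u,Tu)\pmod x.$$

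The linear map $\nu$ vanishes on the following infinitesimal deformations:

* row operations, for which $T\equiv0\pmod x$;
* column operations, for which $T\equiv uc\pmod x$ with $c$ a constant row;
* changes of coordinates, for which $T$ is a linear form times $I$.

So $\nu$ descends to the normal space of $H$ in $K$ at this flag.

Take a point $d\in D$ over the flag. It has $\ell=0$, $\gamma=0$ and cubic $f=\det(u,Lu)\ne0$. Move from $d$ inside $\mathbf B$ by varying only $\lambda$. Put

$$q_\lambda=\begin{pmatrix}(xI-\lambda L)u\\-\det(xI-\lambda L)\end{pmatrix},\qquad M_\lambda=(xI-\lambda\operatorname{adj}L\mid u).$$

By (8), the three quadrics in $q_\lambda$ annihilate $s$. By the adjugate identity, $M_\lambda q_\lambda=0$.

For $\lambda$ near $0$, these three quadrics are independent, and so are the two rows of $M_\lambda$, because this holds at $\lambda=0$. A curve of type I lies on exactly three independent quadrics, and these have exactly two independent linear syzygies. Hence $\rho$ takes the value $[M_\lambda]$ for small $\lambda\ne0$, and by continuity also for $\lambda=0$. Since $\operatorname{adj}L=(\operatorname{tr}L)I-L$, at the point $d$ we obtain

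$$\nu\big(d\rho(\partial_\lambda)\big)=-\det\big(u,(\operatorname{adj}L)u\big)=f\ne0.\tag{9}$$

So $d\rho(\partial_\lambda)$ is not tangent to $H$. Every local equation of $H$ pulls back to a multiple of $\lambda$ on $\mathbf B$, and by (9) one of them pulls back to $\lambda$ times a unit. Thus the scheme-theoretic preimage of $H$ in $\mathbf B$ is the Cartier divisor $D$, and $\rho$ lifts to a morphism

$$\tilde\rho:\mathbf B\to\mathrm{Bl}_HK.$$

This morphism is an isomorphism over $K\setminus H$. It sends $d$ to the normal direction of $d\rho(\partial_\lambda)$, from which (9) recovers the cubic and hence $d$. So $\tilde\rho$ is injective, proper and birational, with smooth target. By Zariski's main theorem it is an isomorphism. ∎

This proves part 3 and completes the proof of the theorem.
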